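\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\lara}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\esp}{\mathrm{e}}

\title[A single energy for weakly hyperbolic equations]{A single energy for weakly hyperbolic equations with analytic principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L30; Secondary 35G10}
\keywords{Weakly hyperbolic equations, symmetriser, Levi conditions.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garetto and Ruzhansky on the $C^\infty$ and distributional well-posedness of weakly hyperbolic equations with time-dependent coefficients and analytic principal part. It uses one energy on the whole time interval, and the zeros of the discriminant are handled by Rolle's theorem. The same argument allows non-analytic coefficients and weaker Levi conditions.
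\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
M(t,D_t,D_x)u(t,x)=0, & (t,x)\in[a,b]\times\R^n,\\
D_t^ju(t_0,x)=g_j(x), & j=0,\dots,m-1,
\end{cases}
\end{equation}
for the operator
\[
M(t,D_t,D_x)=D_t^m-\sum_{j=1}^m\sum_{|\nu|\le j}a_{\nu,j}(t)D_t^{m-j}D_x^\nu,\qquad D=-\irm\partial .
\]
Here $t_0\in[a,b]\subset(\delta,T+\delta)$. The coefficients with $|\nu|=j$ are real analytic on $(\delta,T+\delta)$, and the others are continuous and may be complex. The operator is weakly hyperbolic: its characteristic roots are real but need not be distinct.

Colombini and Spagnolo \cite{CS} showed that $\partial_t^2u=\alpha(t)\partial_x^2u$ can be ill-posed in $C^\infty$ for a smooth $\alpha\ge0$. By the work of Colombini, Jannelli and Spagnolo \cite{CJS}, this cannot happen when $\alpha$ is analytic. More general equations require further hypotheses. Sufficient conditions on the characteristic roots are given in \cite{CO,CT,KS,GR12}, and in \cite{GJ} for systems. Jannelli and Taglialatela \cite{JT} found, for homogeneous operators, a condition which can be read off from the coefficients. Garetto and Ruzhansky \cite{GR} added lower order terms in the case of a discriminant which is not identically zero in $t$ in any direction, and later treated systems in \cite{GR17}.

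Our aim is a simpler proof of the main theorem of \cite{GR}. The proof given there, like those in \cite{JT,GR17}, alternates between two energies for the associated first order system. The energy $|V|^2$ is used on a frequency-dependent set of times where the discriminant $\Delta$ is small. Elsewhere one uses $\lara{QV,V}$, where $Q$ is the standard symmetriser. The exceptional set comes from \cite[Proposition 4.1]{JT}, which bounds its measure and the number of its components, and controls $\Delta$ and $\int|\partial_t\Delta|/\Delta\,dt$ on its complement, all uniformly in the direction. The estimates on the separate pieces are then joined.

We need neither this set nor the change of energy. We work throughout with
\begin{equation}\label{energy}
E=\Delta\,\lara{QV,V}+\eps|V|^2,
\end{equation}
where $\eps$ is a negative power of the frequency. The hypotheses bound the logarithmic derivative of $\lara{QV,V}$ by a multiple of $1+|\partial_t\Delta|/\Delta$, which is not integrable at a zero of $\Delta$. The factor $\Delta$ in \eqref{energy} clears this denominator, and the term $\eps|V|^2$ replaces it by $\Delta+\eps$. What remains is one scalar integral, which we estimate by a telescoping product and Rolle's theorem.

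Several ingredients are borrowed. The symmetriser is Jannelli's \cite{J}, and the trace identity which controls its derivative is from \cite{JT}. The reduction to a system and the use of the Levi condition follow \cite{GR}. Regularising a degenerate energy by a frequency-dependent $\eps$ goes back to \cite{CJS}. Weights tied to the discriminant occur, in another form, in the work of Nishitani \cite{N2}. The integral bound of Lemma \ref{lem:int} is due to Colombini, Ishida and Orr\`u \cite{CIO} in the setting of second order equations. The final Paley--Wiener argument is classical. Our contribution is the energy \eqref{energy}, which reduces equations of any order to that integral bound, together with the short proof of the bound given below. No result of these papers is assumed.

Section \ref{S:prel} fixes the notation, Section \ref{S:res} states the theorems, and Section \ref{S:proofs} proves them. In Section \ref{S:rem} we point out which hypotheses can be relaxed without changing the argument.

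\section{Preliminaries}\label{S:prel}

We write $\lara{\xi}=(1+|\xi|^2)^{1/2}$, and $\lara{\cdot,\cdot}$ for the Hermitian product in $\C^m$. A prime denotes $\partial_t$. The positive constants $c$ and $C$ may change from line to line, but never depend on $t$, $\xi$, $\eps$ or the solution.

Let $\tau_1(t,\xi),\dots,\tau_m(t,\xi)$ be the characteristic roots of $M$. The real numbers $\lambda_j=\tau_j/\lara{\xi}$ are the roots of
\[
p(\lambda)=\lambda^m-\sum_{j=1}^m a_j\lambda^{j-1},\qquad
a_j(t,\xi)=\sum_{|\nu|=m-j+1}a_{\nu,m-j+1}(t)\,\xi^\nu\lara{\xi}^{j-m-1}.
\]
Let $A(t,\xi)$ be the companion matrix of $p$. It has ones on the superdiagonal, last row $(a_1,\dots,a_m)$, and zeros elsewhere.

Put $p_j(\lambda)=\prod_{i\ne j}(\lambda-\lambda_i)$, and let the $j$-th row of the matrix $W$ consist of the coefficients of $p_j$, in increasing powers of $\lambda$. The \emph{standard symmetriser} of $A$ is
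\[
Q=(q_{ij})=W^*W\ge0 .
\]
This is the B\'ezout matrix of $p$ and $\partial_\lambda p$; see \cite{J,N1}. Its entries are symmetric polynomials in the $\lambda_j$, hence polynomials in the $a_j$. It satisfies
\begin{equation}\label{QA}
QA=A^*Q,\qquad \Delta:=\det Q=\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\end{equation}
To check this, let $z(\lambda)$ be the column $(1,\lambda,\dots,\lambda^{m-1})$. The $j$-th entry of $Wz$ is $p_j$, and that of $WAz$ is $\lambda p_j-p=\lambda_jp_j$. So $WA=\operatorname{diag}(\lambda_j)W$, and $QA$ is symmetric. Moreover, $W$ times the Vandermonde matrix with columns $z(\lambda_j)$ is $\operatorname{diag}(p_j(\lambda_j))$. This gives the determinant for distinct roots, and then for all roots by continuity.

By homogeneity of the roots,
\begin{equation}\label{hom}
\Delta(t,\xi)=\big(|\xi|/\lara{\xi}\big)^{m(m-1)}\Delta_0(t,\xi/|\xi|),
\end{equation}
where $\Delta_0(t,\omega)=\prod_{i<j}(\tau_i(t,\omega)-\tau_j(t,\omega))^2$ is a polynomial in $\omega$ and in the principal coefficients of $M$. For $|\xi|\ge1$ the first factor in \eqref{hom} lies between $2^{-m(m-1)/2}$ and $1$.

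As in \cite{JT,GR}, the \emph{check function} $\psi(t,\xi)$ is defined by
\begin{equation}\label{check}
\det(\mu Q-Q')=\Delta\,\mu^m-\Delta'\mu^{m-1}+\psi\,\mu^{m-2}+\cdots,
\end{equation}
with $\psi=0$ if $m=1$. We also set $\widetilde\Delta=\Delta+(\Delta')^2/\Delta$. This function will be used only at points where $\Delta>0$.

To pass from frequency estimates to arbitrary data we use the Paley--Wiener--Schwartz theorem in the following form \cite[Chapter VII, \S8]{S}.

\begin{thm}\label{PWS}
Let $F$ be an entire function on $\C^n$ with $|F(\zeta)|\le C\esp^{R|\zeta|}$ on $\C^n$ and $|F(\xi)|\le C\lara{\xi}^N$ on $\R^n$. Then $F$ is the Fourier transform of a distribution supported in $[-R,R]^n$.
\end{thm}

\section{Results}\label{S:res}

If $v(t)$ solves $M(t,D_t,\xi)v=0$, then the column $V$ with entries $V_j=\lara{\xi}^{m-j}D_t^{j-1}v$ solves
\begin{equation}\label{sys}
D_tV=\big(\lara{\xi}A(t,\xi)+B(t,\xi)\big)V .
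\end{equation}
The first $m-1$ rows of $B$ vanish, and its last row has entries
\[
b_j(t,\xi)=\sum_{|\nu|\le m-j}a_{\nu,m-j+1}(t)\,\xi^\nu\lara{\xi}^{j-m},\qquad j=1,\dots,m.
\]
The matrices $A$, $B$ and $Q$ are bounded on $[a,b]\times\R^n$.

Let $X$ be $C^\infty(\R^n)$ or $\mathcal D'(\R^n)$. We call \eqref{CP} \emph{well-posed in $X$} if for all $g_0,\dots,g_{m-1}\in X$ it has exactly one solution $u\in C^m([a,b];X)$, and $u$ depends continuously on the data. The following is \cite[Theorem 3.1]{GR}, where it is stated for $t_0=a$.

\begin{thm}\label{main}
Let $M$ be weakly hyperbolic on $(\delta,T+\delta)$, with analytic principal coefficients and continuous lower order coefficients. Suppose that $\Delta(\cdot,\xi)\not\equiv0$ on $(\delta,T+\delta)$ whenever $|\xi|\ge1$. Suppose also that there are constants $C_1,C_2$ such that, for all $t\in[a,b]$ and $|\xi|\ge1$,
\begin{itemize}
\item[(i)] $|\psi(t,\xi)|\le C_1\widetilde\Delta(t,\xi)$;
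\item[(ii)] $|(q_{im}b_j-\overline{b_i}\,q_{jm})(t,\xi)|\le C_2\Delta(t,\xi)$ for $1\le i,j\le m$.
\end{itemize}
Then, for every $t_0\in[a,b]$, the problem \eqref{CP} is well-posed in $C^\infty(\R^n)$ and in $\mathcal D'(\R^n)$.
\end{thm}

The proof also gives the variant \cite[Theorem 3.2]{GR} for discontinuous coefficients. Here the equation is understood after one integration in $t$.

\begin{thm}\label{bdd}
In Theorem \ref{main}, let the lower order coefficients be merely in $L^\infty$. Then, for all data in $X$, the problem \eqref{CP} has exactly one solution $u\in C^{m-1}([a,b];X)$, and $D_t^mu\in L^\infty([a,b];X)$.
\end{thm}

\section{Proofs}\label{S:proofs}

We work under the hypotheses of Theorem \ref{main}.

\subsection{Pointwise bounds for the symmetriser}

\begin{lem}\label{lem:Q}
Let $t\in[a,b]$, $|\xi|\ge1$, $V\in\C^m$, and put $H=\lara{QV,V}$. Then
\begin{gather}
c\,\Delta|V|^2\le H\le C|V|^2,\label{Q1}\\
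\Delta\,|\lara{Q'V,V}|+\Delta\,|\lara{(QB-B^*Q)V,V}|\le C(\Delta+|\Delta'|)H.\label{Q2}
\end{gather}
\end{lem}

\begin{proof}
The eigenvalues of $Q$ are non-negative and bounded, and their product is $\Delta$. This gives \eqref{Q1}.

In \eqref{Q2} we may assume $\Delta>0$. The symmetric matrix $S=Q^{-1/2}Q'Q^{-1/2}$ has real eigenvalues $\mu_j$, which are the roots of \eqref{check}. By (i),
\[
\|S\|^2\le\sum_j\mu_j^2=\Big(\frac{\Delta'}{\Delta}\Big)^2-\frac{2\psi}{\Delta}
\le(1+2C_1)\Big(1+\frac{|\Delta'|}{\Delta}\Big)^2 .
\]
Since $|\lara{Q'V,V}|\le\|S\|H$, the first term is bounded as claimed. The entries of $QB-B^*Q$ are $q_{im}b_j-\overline{b_i}\,q_{jm}$, so (ii) and \eqref{Q1} give
\[
|\lara{(QB-B^*Q)V,V}|\le mC_2\Delta|V|^2\le CH.\qedhere
\]
\end{proof}

\subsection{A lemma about zeros of finite order}

\begin{lem}\label{lem:int}
There is an integer $k\ge1$ such that the function
\[
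h_\eps=\frac{|\Delta'|}{\Delta+\eps}+\frac{1}{(\Delta+\eps)^{1/k}}
\]
satisfies $\int_a^bh_\eps(t,\xi)\,dt\le C\log(2/\eps)$ for all $0<\eps\le1$ and $|\xi|\ge1$.
\end{lem}

\begin{proof}
Each $\Delta_0(\cdot,\omega)$, $\omega\in\Sph$, is analytic and not identically zero. So at every point of $[a,b]\times\Sph$ some derivative $\partial_t^l\Delta_0$, $l\ge0$, is non-zero. By compactness we can cover $[a,b]\times\Sph$ by finitely many sets $J\times\Omega$, with $J\subset[a,b]$ an interval, on each of which one such derivative is bounded away from zero. Let $k\ge1$ be an upper bound for the orders $l$ which occur.

It suffices to bound the integral over $J$ when $\xi/|\xi|\in\Omega$. By \eqref{hom}, the function $f=\Delta(\cdot,\xi)\ge0$ satisfies
\[
|f^{(l)}|\ge c,\qquad |f^{(j)}|\le K\quad(0\le j\le k)
\]
on $J$, with $c$ and $K$ independent of $\xi$. If $l=0$, then $h_\eps\le C$ on $J$. If $l\ge1$, put
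\[
r_j=\frac{|f^{(j+1)}|+\eps}{|f^{(j)}|+\eps}\quad(0\le j<l),\qquad r=1+r_0+\dots+r_{l-1}.
\]
The product of the $r_j$ telescopes, so
\[
\frac{c}{f+\eps}\le r_0r_1\cdots r_{l-1}\le r^k .
\]
Also $|f'|/(f+\eps)\le r_0$. Hence $h_\eps\le Cr$ on $J$.

Since $f^{(l)}$ has no zero in $J$, Rolle's theorem shows that $f^{(j+1)}$ has at most $l-j-1$ zeros there. Thus $J$ is a union of at most $k$ intervals on which $f^{(j)}$ is monotone. Substituting $y=f^{(j)}(t)$ on each of them, we get
\[
\int_Jr_j\,dt\le b-a+k\int_{-K}^K\frac{dy}{|y|+\eps}=b-a+2k\log\Big(1+\frac K\eps\Big).
\]
Summing over $j$ finishes the proof.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:E}
There is an $N\ge0$ such that every solution of \eqref{sys} satisfies
\[
|V(t)|\le C\lara{\xi}^N|V(s)|\qquad\text{for all } s,t\in[a,b],\ \xi\in\R^n .
\]
\end{proposition}

\begin{proof}
By \eqref{sys} we have $|V'|\le C\lara{\xi}|V|$, which settles the case $|\xi|\le1$. Let $|\xi|\ge1$ and $V\not\equiv0$, so that $V$ never vanishes. With $k$ from Lemma \ref{lem:int}, put
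\[
\eps=\lara{\xi}^{-2k},\qquad H=\lara{QV,V},\qquad E=\Delta H+\eps|V|^2>0 .
\]
From \eqref{Q1} and $(\Delta+\eps)^2\le2(\Delta^2+\eps)$ we obtain
\begin{equation}\label{low}
(\Delta+\eps)H\le CE,\qquad (\Delta+\eps)^2|V|^2\le CE .
\end{equation}
Because $QA=A^*Q$, the principal part drops out of $H'$:
\[
H'=\lara{Q'V,V}+\irm\lara{(QB-B^*Q)V,V}.
\]
Therefore \eqref{Q2} gives, on all of $[a,b]$,
\begin{equation}\label{dE}
|E'|\le C(\Delta+|\Delta'|)H+C\lara{\xi}\,\eps|V|^2 .
\end{equation}

We compare both terms with $h_\eps E$. Since $\Delta$ is bounded, $h_\eps\ge c$, and so \eqref{low} yields
\[
\frac{(\Delta+|\Delta'|)H}{E}\le C\,\frac{\Delta+|\Delta'|}{\Delta+\eps}\le Ch_\eps .
\]
The quotient $\eps|V|^2/E$ is at most $1$, so it does not exceed its own $2k$-th root. By the choice of $\eps$ and by \eqref{low},
\[
\lara{\xi}\frac{\eps|V|^2}{E}\le\lara{\xi}\Big(\frac{\eps|V|^2}{E}\Big)^{\frac1{2k}}
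=\Big(\frac{|V|^2}{E}\Big)^{\frac1{2k}}\le\frac{C}{(\Delta+\eps)^{1/k}}\le Ch_\eps .
\]
Thus $|E'|\le Ch_\eps E$, and Lemma \ref{lem:int} gives $E(t)\le(2/\eps)^CE(s)$. The assertion follows because $\eps|V|^2\le E\le C|V|^2$ and $1/\eps=\lara{\xi}^{2k}$.
\end{proof}

\subsection{Well-posedness in $C^\infty$ and in $\mathcal D'$}

If finite speed of propagation is taken as known, as it is in \cite{GR}, the proof ends with Proposition \ref{prop:E}. For completeness we include the remaining standard step.

\begin{proof}[Proof of Theorem \ref{main}]
For the column $Y=(u,D_tu,\dots,D_t^{m-1}u)$, the problem \eqref{CP} is equivalent to
\begin{equation}\label{Y}
D_tY=G(t,D_x)Y,\qquad Y(t_0)=g:=(g_0,\dots,g_{m-1}).
\end{equation}
Here $G(t,\zeta)$, the companion matrix of the full symbol of $M$, is polynomial in $\zeta\in\C^n$. Let $\Phi(t,\zeta)$ solve $D_t\Phi=G\Phi$, $\Phi(t_0,\zeta)=I$. Its inverse $\Psi$ solves $D_t\Psi=-\Psi G$, and both matrices are entire in $\zeta$.

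Put $\rho=(1+|\zeta|^2)^{1/2}$ and $\Lambda=\operatorname{diag}(\rho^{m-1},\dots,\rho,1)$. The matrix $\Lambda G\Lambda^{-1}$ has norm at most $C\rho$, and for real $\zeta=\xi$ it equals $\lara{\xi}A+B$. Gronwall's lemma and Proposition \ref{prop:E} give, respectively,
\[
\|\Phi\|+\|\Psi\|\le C\esp^{R|\zeta|}\ \text{ on }\C^n,\qquad
\|\Phi\|+\|\Psi\|\le C\lara{\xi}^{N+m-1}\ \text{ on }\R^n,
\]
with $R$ independent of $t\in[a,b]$. By Theorem \ref{PWS}, $\Phi(t,D_x)$ and $\Psi(t,D_x)$ are convolutions with matrices of distributions supported in $[-R,R]^n$. They therefore act continuously on $X^m$ and are inverse to each other.

The equations for $\Phi$ and $\Psi$ show that $\Phi'$ and $\Psi'$ are also polynomially bounded on $\R^n$. By dominated convergence, the two kernels are $C^1$ functions of $t$ with values in a fixed Sobolev space of negative order. Hence both operators preserve $C^1([a,b];X^m)$, and for every $Y$ in this space
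\begin{equation}\label{Leib}
D_t\big(\Psi(t,D_x)Y\big)=\Psi(t,D_x)\big(D_tY-G(t,D_x)Y\big).
\end{equation}
So $Y$ solves \eqref{Y} if and only if $\Psi(t,D_x)Y(t)=g$ for all $t$, that is, $Y(t)=\Phi(t,D_x)g$. This proves existence, uniqueness and continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
Solutions of \eqref{sys} are now Lipschitz, and \eqref{dE} holds almost everywhere, so Proposition \ref{prop:E} remains valid. The kernels above are Lipschitz in $t$, and $\Phi(t,D_x)g$ solves the integrated form of \eqref{Y}. Conversely, a continuous solution $Y$ of the integrated equation has the bounded derivative $\irm G(t,D_x)Y$. Both $Y$ and the kernels are differentiable at the common Lebesgue points of the coefficients, and \eqref{Leib} holds at these points. After pairing with a test function, $\Psi(t,D_x)Y(t)$ is thus Lipschitz with derivative zero almost everywhere. It is therefore constant, and $Y(t)=\Phi(t,D_x)g$.
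\end{proof}

\section{Remarks on the hypotheses and an example}\label{S:rem}

Analyticity served only to show that the zeros of $\Delta_0(\cdot,\omega)$ have finite order. The second term of $h_\eps$ also leaves room for larger lower order terms. These two observations give the following extension.

\begin{proposition}\label{prop:ext}
Let $k\ge2$. Let $M$ be weakly hyperbolic, with principal coefficients in $C^k([a,b])$ and continuous lower order coefficients, and suppose that
\begin{equation}\label{ft}
\sum_{l=0}^k|\partial_t^l\Delta_0(t,\omega)|>0\qquad\text{on }[a,b]\times\Sph .
\end{equation}
At all points with $t\in[a,b]$, $|\xi|\ge1$ and $\Delta>0$, assume condition {\rm(i)} and
\begin{equation}\label{weakL}
|\lara{(QB-B^*Q)V,V}|\le C\Big(\frac{1}{\Delta^{1/k}}+\frac{|\Delta'|}{\Delta}\Big)\lara{QV,V},\qquad V\in\C^m .
\end{equation}
Then \eqref{CP} is well-posed in $C^\infty(\R^n)$ and in $\mathcal D'(\R^n)$.
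\end{proposition}

\begin{proof}
By \eqref{ft}, the proof of Lemma \ref{lem:int} applies with the given $k$. The inequalities \eqref{Q2} and \eqref{dE} hold with $\Delta^{1-1/k}+|\Delta'|$ in place of $\Delta+|\Delta'|$. Since $(\Delta^{1-1/k}+|\Delta'|)/(\Delta+\eps)\le h_\eps$, we again have $|E'|\le Ch_\eps E$. The rest of the proof is unchanged.
\end{proof}

As an example, take $M=D_t^2-\alpha(t,D_x)-\beta(t,D_x)$, where $\alpha(t,\cdot)\ge0$ is a quadratic form and $\beta(t,\cdot)$ is a linear form. Then $a_1=\alpha/\lara{\xi}^2$, $b_1=\beta/\lara{\xi}$, $a_2=b_2=0$, and
\[
Q=\begin{pmatrix}2a_1&0\\0&2\end{pmatrix},\qquad \Delta=4a_1,\qquad \psi=0 .
\]
Condition (i) is automatic, and (ii) says that $|\beta|\le C\alpha$ on $[a,b]\times\Sph$. On the other hand, where $a_1>0$,
\[
|\lara{(QB-B^*Q)V,V}|\le4|b_1||V_1||V_2|\le|b_1|\,a_1^{-1/2}\lara{QV,V}.
\]
So \eqref{weakL} already follows from $|\beta|\le C\alpha^{1/2-1/k}$ on $[a,b]\times\Sph$. Under \eqref{ft} this recovers the $C^\infty$ well-posedness result of \cite{CIO}. For $n=1$, $\alpha=t^{2\ell}\xi^2$ with $\ell\ge1$, and $k=2\ell$, it admits a first order coefficient of size $|t|^{\ell-1}$, whereas (ii) requires size $t^{2\ell}$.

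\end{document}
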